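# Atomic crystals far below the instability threshold of a diffractively coupled optical cavity

Claude

*Autonomous unpublished manuscript*

## Abstract

The least intensity that sustains a crystal of laser-cooled, thermal atoms in a longitudinally pumped cavity is determined in the limit of small dispersive coupling. For cooperativity $C$, atomic detuning $\Delta>0$ and optomechanical constant $\sigma$, linear stability analysis gives the threshold saturation $1/(\sigma C\Delta)$. It is proved that hexagonal crystals already exist at $\sigma^{-1}\ln(1/C\Delta)$, to leading order, and that no stationary pattern exists below this value. Saturation and absorption are retained. For slow atomic diffusion the crystals are linearly stable on their unit cell, and all other perturbations grow at most exponentially slowly. At large detuning the leading-order threshold is independent of optical density and finesse.

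## 1. Introduction

Light scattered into a cavity can order the atoms that scatter it, as is well established for transverse pumping [1]. With longitudinal pumping, diffraction converts a density modulation into an intensity modulation, and a lattice forms in the plane transverse to the pump. This was predicted for cavities by Tesio et al. [2] and observed with a single feedback mirror [3]. Costa Boquete et al. [4] designed a cavity experiment on the basis of the linear threshold

$$s_0^{th}=\frac{1}{\sigma C\Delta},\tag{1}$$

which is inversely proportional to optical density and finesse (see also [2,5]).

Structures can survive below this threshold. Solitons were found numerically in [6] and, for mirror feedback, in [7]. The closest work is that of Baio et al. [8], whose simulations show blue-detuned atoms trapped in dark spots of the cavity field. Their examples reach about half of the threshold (1), the lowest one using a structured pump and an additional trap. To our knowledge, it has not been determined how far below (1) ordered states extend.

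Here we show that the power law (1) is replaced by a logarithm, and we find its exact prefactor. We describe the mechanism and the model, prove matching lower and upper bounds, analyse stability, and then discuss the consequences for an experiment.

## 2. Theoretical analysis

### 2.1 Mechanism of self-trapping

The following picture is only motivation. A uniform cloud shifts the cavity resonance by $g=C\Delta$ linewidths. For $g\ll1$, a weak density modulation hardly changes the field, which is why (1) is large. Atoms compressed by a factor of order $1/g$, however, detune the cavity locally and create a dark spot. Blue-detuned atoms are trapped in this spot, with depth about $\sigma s\,k_BT$. The Boltzmann factor $e^{\sigma s}$ supplies the compression once $\sigma s\approx\ln(1/g)$.

### 2.2 The model

We use the model of [4], with time in units of the inverse cavity linewidth and lengths in units of the diffraction length:

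$$\partial_tE=-(1+i\Theta)E+A-\frac{C(1+i\Delta)}{1+s}\,nE+i\nabla^2E,\tag{2}$$

$$\partial_tn=D\,\nabla\cdot\big[\nabla n+\sigma n\nabla\ln(1+s)\big].\tag{3}$$

Here $s=|E|^2$ is the saturation parameter, $A$ the plane-wave pump, $\Theta$ the cavity detuning and $D$ the diffusivity. The density $n$ has mean 1. The constants are $C=b_0/[2\mathcal T(1+\Delta^2)]$ and $\sigma=\hbar\Gamma\Delta/4k_BT$, with optical density $b_0$, cavity losses $\mathcal T$, atomic linewidth $\Gamma$ and temperature $T$. The sign of the drift is the one that gives the Gibbs state of [4]. We take $\Delta>0$ and write

$$g=C\Delta,\qquad X=\ln\frac1g,\qquad Y=\frac{\sigma|A|^2}{1+\Theta^2},\qquad \eta=1-\frac i\Delta,\qquad k^2=\Theta-i,$$

with $\operatorname{Re}k>0$. A periodic stationary solution of (3) has $n\propto(1+s)^{-\sigma}$. Stationary states therefore solve

$$(-\nabla^2+k^2+\eta W)E=-iA,\qquad W(s)=\lambda(1+s)^{-\sigma-1},\qquad \lambda=\frac{g}{\overline{(1+s)^{-\sigma}}},\tag{4}$$

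where the long bar, like that in $\bar s$, denotes the cell average.

### 2.3 Results of the nonlinear analysis

Define

$$\chi=\frac1\Delta+\sqrt{1+\frac1{\Delta^2}},\qquad x_*=\frac{\sigma+1-1/(\chi\Delta)}{\sigma+2}.$$

**Theorem 1.** For any lattice and any $\Theta$, every non-uniform periodic stationary state has $|A|^2\ge\bar s$ and

$$\sigma\ln(1+\bar s)>\ln\frac{1}{g\chi x_*^{\sigma+2}}\ge X+1-\ln\chi.\tag{5}$$

At $g\chi x_*^2=1$, the first bound coincides with the static instability threshold of the uniform state.

**Theorem 2.** Fix $\Theta$ and $0<\delta<1$. There is a constant $\mathcal K$ such that the following holds whenever

$$X\ge\mathcal K,\qquad \min(\sigma,\Delta)\ge g^{-\delta},\qquad X+\mathcal K\sqrt X\le Y\le X/\delta .$$

(a) There is a stationary state with hexagonal symmetry and lattice constant of order $g^{-1/2}$. At least a fraction $1-1/X$ of the atoms lies within one diffraction length of the lattice sites.

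For all sufficiently small $D>0$, depending on the other parameters:

(b) For lattice-periodic perturbations that conserve atom number, the spectrum of the linearization lies in the open left half-plane, apart from a double zero due to translations.

(c) No Bloch perturbation has a growth rate above $D\exp(-Y+\mathcal K\sqrt Y)$.

Let $s_c$ be the infimum of $\bar s$ over all non-uniform periodic stationary states and all $\Theta$. Theorem 1, together with Theorem 2 at $\Theta=0$, gives our main result. For small $g$ and $\min(\sigma,\Delta)\ge g^{-\delta}$,

$$\boxed{\;\ln\frac1{C\Delta}+1-\ln\chi\;\le\;\sigma s_c\;\le\;\ln\frac1{C\Delta}+\mathcal K\sqrt{\ln\frac1{C\Delta}}\;}\tag{6}$$

The least pump intensity $|A|^2$ obeys the same bounds. The ratio of $s_c$ to the threshold (1) is asymptotic to $g\ln(1/g)$, which tends to zero.

### 2.4 The lower bound

Multiplying the stationary form of (2) by $E^*$ and averaging the real part gives $\bar s\le|A|\bar s^{1/2}$, so $\bar s\le|A|^2$.

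Next we differentiate the stationary equation, as Mandel and Reichel did for the Lugiato–Lefever equation [9]. Apply $\partial_j$ to (4), multiply by $\partial_jE^*$, integrate over a cell and take the imaginary part. With $E^*\partial_jE=\alpha_j+i\beta_j$,

$$\int\Big(1+\frac W\Delta\Big)|\nabla E|^2=\int|W'|\sum_j\Big(2\alpha_j\beta_j+\frac{2\alpha_j^2}{\Delta}\Big)\le\chi\int s\,|W'|\,|\nabla E|^2 .$$

The inequality holds because $\chi$ is the largest eigenvalue of the quadratic form in brackets. Hence $\int(1-\lambda B)|\nabla E|^2\le0$, where

$$B(s)=x^{\sigma+1}\Big[\chi(\sigma+1)(1-x)-\frac1\Delta\Big],\qquad x=\frac1{1+s}.$$

The maximum of $B$ is $\chi x_*^{\sigma+2}$, attained at $x=x_*$. A non-uniform state thus needs $\lambda\chi x_*^{\sigma+2}\ge1$. Its intensity cannot be constant, since (4) would then force $E$ to be constant. Jensen's inequality therefore gives $\lambda<g(1+\bar s)^\sigma$. Together with $x_*^{\sigma+2}\le1/e$, this proves (5).

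A neutral mode of wavenumber $q$ of a uniform state with saturation $s_0$ obeys the same linear equation as $\partial_jE$. It therefore needs $g(1+s_0)^\sigma B(s_0)\ge1$. Equality is attained by choosing the phase of the mode along the top eigenvector, since the real part of the equation then merely fixes $\Theta+q^2$. The static threshold is thus the lowest root $s_0=1/x-1$ of

$$g\,x\Big[\chi(\sigma+1)(1-x)-\frac1\Delta\Big]=1.\tag{7}$$

For $g\chi x_*^2=1$ this root is $x=x_*$, which saturates the first bound in (5). ∎

### 2.5 Construction of the crystal

To prove Theorem 2, it suffices to treat any sequence of admissible parameters with $X\to\infty$ and $(Y-X)/\sqrt X\to\infty$, and to obtain $O(\sqrt Y)$ in the exponent of (c). We match a small core to a Green function, an approach developed for lattices of reaction–diffusion spots by Iron et al. [10].

**The core.** Let $U(r)$ be the radial solution of

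$$\nabla^2U=f_0,\qquad f_0=U\rho_0,\qquad \rho_0=e^{-U^2},\qquad U(0)=1.$$

Since $rU'$ increases, $U$ grows at least logarithmically, and $\rho_0$ decays faster than any power. With $2\pi b=\int f_0$ and a constant $b'$,

$$U=b'+\frac1{2\pi}\ln|\cdot|*f_0=b\ln r+b'+o(1).\tag{8}$$

Put $M=\int\rho_0$, $L_-=-\nabla^2+\rho_0$ and $L_+=L_--2U^2\rho_0$. The function $U'>0$ solves the $L_+$ equation in the first angular harmonic. For a finite-energy harmonic of order $j\ge1$ with radial part $v$, the quadratic form of $L_+$ is therefore bounded below by a positive multiple of

$$\int_0^\infty\Big[U'^2\big((v/U')'\big)^2+(j^2-1)\frac{v^2}{r^2}\Big]r\,dr .\tag{9}$$

So on non-radial functions $L_->0$ and $L_+\ge0$, and the kernel of $L_+$ is spanned by $\partial_1U$ and $\partial_2U$.

**Scaling.** Take a hexagonal lattice with cell area $V$, and a core size $\varepsilon=e^{-\ell}$. Set

$$y=\mathbf r/\varepsilon,\qquad u=\sqrt\sigma E,\qquad \rho=\varepsilon^2gn,\qquad \Phi(t)=\sigma\ln(1+t/\sigma).$$

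Let $\Omega$ be the Wigner–Seitz cell in $y$. Let $G$ be the periodic Green function of $-\nabla^2+\varepsilon^2k^2$, which is the lattice sum of $\mathrm K_0(\varepsilon k|y|)/2\pi$. A stationary state is obtained from any solution of

$$u=u_0-G*N(u),\qquad N(u)=\eta\,\Phi'\rho\,u,\qquad \rho=e^{-\Phi},\tag{10}$$

with $\Phi$ and its derivatives evaluated at $|u|^2$, provided that

$$|u_0|=\sqrt Y,\qquad \int_\Omega\rho=gV.\tag{11}$$

The phase of the constant $u_0$ is irrelevant. Put $z=\ell+\ln(2/k)-\gamma_E$, with Euler's constant $\gamma_E$. We let $(\ell,V)$ range over the rectangle

$$|b\operatorname{Re}z+b'-\sqrt Y|\le1,\qquad |gV-M|\le M/2.\tag{12}$$

Then $\ell\asymp\sqrt X$, and $1/\sigma+1/\Delta$ is smaller than any power of $\varepsilon$. Below, $c>0$ is a constant, and $\tilde O$ hides a fixed power of $\ell$. If $d$ is the distance from $y$ to the lattice, the expansions of $\mathrm K_0$ give

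$$2\pi G=z-\min(\ln d,\ell)+O\big(\min(\varepsilon+\varepsilon d,1)\big),\qquad |G|\lesssim e^{-c\varepsilon d}\ \text{ for }\varepsilon d\ge1.\tag{13}$$

On $\Omega$ define

$$w=\min(e+|y|,1/\varepsilon),\qquad \omega=\ln w,\qquad \bar U=U(\min(|y|,1/\varepsilon)),\qquad \bar\rho=e^{-\bar U^2}.$$

For $|y|\ge1/\varepsilon$ we have $\bar\rho=e^{-Y+O(\ell)}$, while $|\Omega|=e^{X+O(\ell)}$. Since $(Y-X)/\ell\to\infty$, it follows for every fixed $p$ that

$$\sup_\Omega w^p\bar\rho+\int_\Omega w^p\bar\rho=O(1).\tag{14}$$

If $u=\bar U+O(1)$, then $\Phi=\bar U^2+O(\omega)$. In that case $\rho$, $N$ and the first two derivatives of $N$ are bounded by $w^{O(1)}\bar\rho$.

**The fixed point.** We prescribe $u(0)=1$ and treat $u_0$ as unknown. Equation (10) becomes

$$u=\mathcal F(u):=1-\mathcal GN(u),\qquad \mathcal Gf(y)=\int_\Omega[G(y-y')-G(y')]f(y')\,dy'.$$

We work with continuous periodic functions of hexagonal symmetry, with norm $\|v\|_\omega=\sup|v|/\omega$. By (13) and $|\omega(y-y')-\omega(y')|\le\omega(y)$,

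$$\|\mathcal Gf\|_\omega\lesssim\|f\|_{L^1}+\|f\|_{L^\infty}.\tag{15}$$

Let $u_1=1-\mathcal Gf_0$. Then $u_1=\bar U+O(\varepsilon w)$. For $|y|\le1/2\varepsilon$ this follows from (8) and (13), and elsewhere both functions equal $b\ell+O(1)$. By (14) and (15), $\|\mathcal F(u_1)-u_1\|_\omega=O(\varepsilon)$, and $\mathcal F''$ is uniformly bounded within distance $1/\ell$ of $u_1$.

We claim that $1-\mathcal F'(u_1)$ has a uniformly bounded inverse. Since $\mathcal F'$ is compact, failure would give a sequence with $\|v_j\|_\omega=1$ and $v_j+\mathcal Gh_j\to0$, where $h_j=N'(u_1)v_j$.

The $h_j$ are bounded and have uniformly small tails by (14). A subsequence of $v_j$ therefore converges locally uniformly to an even function $v$ of at most logarithmic growth, with

$$v(0)=0,\qquad L_+\operatorname{Re}v=L_-\operatorname{Im}v=0 .$$

Its radial part vanishes because $v(0)=0$. Each harmonic of order $j\ge2$ behaves like a combination of $r^{\pm j}$ at infinity, so it decays, and it vanishes by (9). Thus $v=0$. Then $h_j\to0$ in $L^1\cap L^\infty$, and (15) gives $\|v_j\|_\omega\to0$, a contradiction.

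The contraction principle, applied to the Newton map, now gives a locally unique solution

$$u=u_1+O(\varepsilon\omega)=\bar U+O(\varepsilon w),\tag{16}$$

which depends continuously on $(\ell,V)$. By (8), (13) and (14),

$$u_0=1+\int_\Omega G\,N(u)=bz+b'+\tilde O(\varepsilon),\qquad \int_\Omega\rho=M+O(\varepsilon).$$

Hence $|u_0|-\sqrt Y$ has opposite signs on the two $\ell$-edges of (12), and $gV-\int\rho$ has opposite signs on the two $V$-edges. The Poincaré–Miranda theorem gives a common zero, which satisfies (11). By (14), the mass outside $|y|=1/\varepsilon$ is $O(\varepsilon)$. This proves (a). ∎

### 2.6 Stability of the crystal

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega,\rho\,dy)$, and put $\mathcal A=-\rho^{-1}\nabla\cdot\rho\nabla$. Perturbations $v$ of $u$ and $\rho\varphi$ of $\rho$ obey

$$\varepsilon^2\partial_tv=-i\big[(-\nabla^2+\varepsilon^2k^2)v+\rho(\mathcal Bv+\eta\Phi'u\varphi)\big],\tag{17}$$

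$$\varepsilon^2\partial_t\varphi=-D\mathcal A\mu,\qquad \mu=\varphi+2\Phi'\operatorname{Re}(u^*v).\tag{18}$$

Here $\mathcal Bv=\eta[\Phi'v+2\Phi''u\operatorname{Re}(u^*v)]$ differs from $v$ by a relative error smaller than any power of $\varepsilon$. For spectral questions, $v$ is regarded as a real two-vector and then complexified.

We first set $\partial_tv=0$. This defines an operator $H$ by $\mu=H\varphi$, and an operator $H_{\mathbf q}$ for Bloch vector $\mathbf q$. The field dynamics is restored in Step 5.

**Step 1: response of a single core.** Let $G_z=(z-\ln|y|)/2\pi$, and consider

$$v=-G_z*(\rho_0v+h),\qquad h/\sqrt{\rho_0}\in L^2(\mathbb R^2).$$

Let $v_\infty=-L_-^{-1}h$ be the Lax–Milgram solution with $\nabla v_\infty$ and $\sqrt{\rho_0}\,v_\infty$ in $L^2$. Testing with 1 gives $\int(\rho_0v_\infty+h)=0$. Hence $v_\infty+G_z*(\rho_0v_\infty+h)$ is a constant. Pairing with $f_0$ and using (8) shows that this constant is $-\int Uh/2\pi b$. Since $U+G_z*f_0=bz+b'$, a solution is

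$$v=v_\infty+\frac{U\int Uh}{2\pi b\,(bz+b')}.$$

The operator $\mathcal S_z=\sqrt{\rho_0}\,G_z\sqrt{\rho_0}$ is compact, so $1+\mathcal S_z$ is invertible, with uniformly bounded inverse. Taking $h=\rho_0U\varphi$, the core analogue of $H$ is the self-adjoint operator

$$H_z\varphi=H_\infty\varphi+\vartheta\,U^2\!\int\rho_0U^2\varphi,\qquad H_\infty\varphi=\varphi+2Uv_\infty,\tag{19}$$

where $\vartheta=\operatorname{Re}[\pi b(bz+b')]^{-1}\asymp1/\ell$ is positive. The rapid decay of $\rho_0$ makes $1-H_\infty$ compact.

**Step 2: positivity.** With $v=v_\infty$, the quadratic form of $H_\infty$ is

$$Q=\int\big[\rho_0\varphi^2+4\rho_0U\varphi v+2\rho_0v^2+2|\nabla v|^2\big]=\int\rho_0(\varphi+2Uv)^2+2\int vL_+v .$$

By (9), $Q\ge0$ on non-radial functions, and it vanishes only on the span $\mathcal N_0$ of the translation modes $\partial_j\ln\rho_0$.

For radial $\varphi$ with $\int\rho_0\varphi=0$, we use a displacement variable, in the spirit of McCann's displacement convexity [11]. Let a dot denote $d/d\ln r$, and put $m=r^2\rho_0$ and $P=\dot U$. Then $\dot P=mU$ and $\dot m=(2-2UP)m$. Write $m\varphi=-(m\xi)^{\textstyle\cdot}$. For $\varphi$ compactly supported in $\ln r$, integration by parts gives

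$$Q=2\pi\int\big[m\dot\xi^2+2m(v+P\xi)^2+2(\dot v+mU\xi)^2\big]\,d\ln r .$$

By approximation, $Q\ge2\pi\int m\dot\xi^2\,d\ln r$ in general. So $Q\ge0$, and equality requires $\varphi$ to be a multiple of the dilation mode $\dot m/m$. For that mode,

$$\int\rho_0U^2\,\frac{\dot m}{m}\,d^2y=-4\pi\int mUP\,d\ln r=-2M\ne0 .$$

The second term of (19) is therefore positive on it. By compactness of $1-H_\infty$, the operator $H_z$ is bounded below by $c/\ell$ on even functions of zero mass, and by $c$ on odd functions orthogonal to $\mathcal N_0$.

**Step 3: transfer to the lattice.** Identify all weighted spaces with subspaces of $L^2(\mathbb R^2)$ by multiplying with the square root of the weight. With $\mathcal S=\sqrt\rho\,G\sqrt\rho$,

$$1-H=2\Phi'\operatorname{Re}\big[u^*(1+\mathcal S\mathcal B)^{-1}\mathcal S\,\eta\Phi'u\,\cdot\,\big].\tag{20}$$

By (13), (14) and (16), $\mathcal S-\mathcal S_z=\tilde O(\varepsilon)$ in Hilbert–Schmidt norm. This remains true when $\mathcal S$ is multiplied on either side by $u$ or $u^*$, and $\mathcal S_z$ correspondingly by $U$. The identity $(1+\mathcal S)^{-1}\mathcal S=\mathcal S-\mathcal S(1+\mathcal S)^{-1}\mathcal S$ then gives

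$$H-H_z=\tilde O(\varepsilon).$$

The operator $H$ preserves parity and annihilates $\mathcal N=\operatorname{span}\{\partial_j\ln\rho\}$. This two-dimensional space is consequently $\tilde O(\varepsilon)$-close to $\mathcal N_0$. Let $\theta$ be either 1, or a radial cutoff falling from 1 to 0 over $1\le\varepsilon|y|\le2$. Splitting off the mass and using Step 2, we obtain

$$\operatorname{Re}\langle H\psi,\psi\rangle\ge\frac c\ell\|\psi\|^2-O(\ell)\,|\langle\theta,\psi\rangle|^2\qquad(\psi\perp\mathcal N).\tag{21}$$

Three further estimates are needed.

(i) There is $\tau=e^{-Y+O(\ell)}$ with $\|H_{\mathbf q}-H\|\le\tau$ for all $\mathbf q$, and $\rho\le\tau$ for $|y|\ge1/\varepsilon$. Indeed, Bloch phases affect only the image terms of $G$. These are $O(e^{-c\sqrt V})$ unless both arguments lie in $|y|\ge1/\varepsilon$. There we apply Young's inequality with $\|G\|_{L^1}=O(\varepsilon^{-2})$; the same bound holds for the sum of the absolute values of the image terms.

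(ii) Odd functions satisfy the Hardy inequality $\|\mu/|y|\|\lesssim\|\nabla\mu\|$. By (16) and the definition of $u_1$, the weight $\rho$ is comparable to a radial function that is constant for $|y|\ge\ell^2/\varepsilon$. We apply Poincaré's inequality on circles inside the disc inscribed in $\Omega$, and on the region of $\Omega$ outside half that radius. Odd functions have zero mean on all these sets.

(iii) For each unit $\varphi_1\in\mathcal N$ there is an odd $\zeta$ with

$$H^\dagger\zeta=H^\dagger\varphi_1,\qquad \|\zeta\|+\||y|\zeta\|\le\varepsilon^{1/3}.\tag{22}$$

To see this, note that $H^\dagger\varphi_1=(H^\dagger-H)\varphi_1$ is $\tilde O(\varepsilon)$, odd and orthogonal to $\mathcal N$. By (21) it has a preimage $\zeta=\tilde O(\varepsilon)$ in that subspace, and

$$\zeta=(1-H^\dagger)(\zeta-\varphi_1)+(1-H)\varphi_1 .$$

The operator $|y|^2\mathcal S$ has norm $\tilde O(1)$, as follows by splitting its kernel into three regions:

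- For $|y|\le\ell^3/\varepsilon$, use (14).
- For $|y|>\ell^3/\varepsilon$ and $|y'|\le1/\varepsilon$, use $|G|\lesssim e^{-c\ell^3}$.
- In the remaining region, Young's inequality gives the bound $|\Omega|e^{-Y+O(\ell)}=o(1)$.

In (20), $\mathcal S$ can be placed on either side of the inverse, because $(1+\mathcal S\mathcal B)^{-1}\mathcal S=\mathcal S(1+\mathcal B\mathcal S)^{-1}$. Hence $\||y|^2\zeta\|=\tilde O(1)$, and (22) follows from $\||y|\zeta\|^2\le\|\zeta\|\,\||y|^2\zeta\|$.

**Step 4: eigenvalues.** Suppose that

$$\nu\varphi=-\mathcal A\mu,\qquad \mu=H_{\mathbf q}\varphi,\qquad \|\varphi\|=1,\qquad \operatorname{Re}\nu\ge0,\qquad |\nu|>\ell^3\tau .$$

Put $J=\|\nabla\mu\|$ and $I=J^2/|\nu|$. Testing with $\mu$ and with the cutoff $\theta$ gives

$$\operatorname{Re}\langle\mu,\varphi\rangle\le0,\qquad |\langle\mu,\varphi\rangle|=I,\qquad |\langle\theta,\varphi\rangle|^2\lesssim\tau I/|\nu|.$$

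Split $\varphi=\varphi_1+\psi$ with $\varphi_1\in\mathcal N$ and $\psi\perp\mathcal N$. By (i)–(iii),

$$\langle\mu,\varphi\rangle=\langle H\psi,\psi\rangle+R,\qquad |R|\lesssim\varepsilon^{1/3}\min(J,1)+\tau .$$

Then (21) gives $\|\psi\|^2\lesssim\ell|R|+I/\ell$, while $I\lesssim\|\psi\|^2+|R|$. Therefore

$$I+\|\psi\|^2\lesssim\ell|R|=o(1).$$

So $\varphi$ is close to a unit vector of $\mathcal N_0$. Testing the eigenvalue equation with a fixed compactly supported truncation of that vector gives $|\nu|\lesssim J$. It follows that

$$J\lesssim I\lesssim\ell\varepsilon^{1/3}J+\ell\tau .$$

Hence $|\nu|\lesssim\ell\tau$, a contradiction. Every eigenvalue with $\operatorname{Re}\nu\ge0$ thus has $|\nu|\le\ell^3\tau$.

For $\mathbf q=0$ and $\langle1,\varphi\rangle=0$, the same argument applies with $\theta=1$ and $\tau=0$. It excludes every $\nu\ne0$ with $\operatorname{Re}\nu\ge0$. If $\nu=0$, then $\mu$ is constant, so $\langle\mu,\varphi\rangle=R=0$, and (21) gives $\varphi\in\mathcal N$.

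There is no Jordan block at zero. If $\mathcal A\mu=\varphi_1$ with $\mu=H\varphi$ and a unit $\varphi_1\in\mathcal N$, then $J^2=\langle\mu,\zeta\rangle\lesssim\varepsilon^{1/3}J$. The truncated test function, however, gives $J\gtrsim1$.

**Step 5: field dynamics.** For $\varphi=0$, equation (17) gives

$$\frac12\frac{d}{dt}\|v\|_{L^2}^2\le\big[-1+O(\varepsilon^{-2}/\sigma)\big]\|v\|_{L^2}^2\le-\frac12\|v\|_{L^2}^2 .$$

Now fix the crystal, so that constants may depend on it but not on $D$ or $\mathbf q$. The linearization (17)–(18) has compact resolvent. Write its eigenvalues as $D\varepsilon^{-2}\nu$, and consider $\operatorname{Re}\nu\ge-1$ with $D$ small.

The decay estimate determines $v$ from $\varphi$, and elliptic regularity gives $\|v\|_{H^2}\lesssim(1+D|\nu|)\|\varphi\|$. Equation (18) reads

$$(\nu+\mathcal A)\varphi=-\mathcal A\big[2\Phi'\operatorname{Re}(u^*v)\big].$$

Since $\mathcal A$ is self-adjoint and non-negative, this implies $|\nu|\lesssim1+D|\nu|$. So $\nu$ stays bounded as $D\to0$.

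On bounded sets of $\nu$, the reduced problem is an analytic Fredholm family. It is continuous in $D$ and $\mathbf q$, and at $D=0$ it is the problem of Step 4. By the operator form of Rouché's theorem [12], eigenvalues converge with their multiplicities, uniformly over the compact Brillouin zone.

At $\mathbf q=0$ the two exact translation modes exhaust the double zero, which proves (b). For any $\mathbf q$, the growth rate is at most $2D\varepsilon^{-2}\ell^3\tau=De^{-Y+O(\sqrt Y)}$, which proves (c). ∎

## 3. Experimental considerations

### 3.1 Optical density and finesse

For a given cloud and cavity, $g\sim b_0/(2\mathcal T\Delta)$ and $\sigma\propto\Delta$. The hypotheses of (6) therefore hold at large detuning, and

$$s_c\sim\frac{4k_BT}{\hbar\Gamma}\,\frac{\ln\Delta}{\Delta}\qquad(\Delta\to\infty).\tag{23}$$

Optical density and finesse drop out at leading order. The saturation needed for a crystal, and with it the spontaneous scattering rate per atom, tends to zero. By contrast, (1) tends to the constant $8\mathcal Tk_BT/(\hbar\Gamma b_0)$.

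Moreover, (7) has no root when $g\chi(\sigma+1)<4$. At large detuning this means $b_0<32\,\mathcal Tk_BT/\hbar\Gamma$. Such a cloud has no static instability at any intensity, yet it supports the crystals of Theorem 2.

Theorem 1 applies at any detuning. For the low-finesse parameters of [4] ($\mathcal T=0.1$, $\Delta=50$, $\sigma=24.3$), it meets the linear threshold at $b_0\approx10.6$ and $s_0\approx0.040$. At that density there is no stationary pattern below threshold. The corresponding coupling is $g\approx1$. This is where the simulations of [8], whose coupling is normalized to $g/2$, show the change from honeycomb to hexagonal density patterns.

### 3.2 Preparation and range of validity

The crystals coexist with a uniform state that is far below its linear threshold, so they have to be seeded, for instance by a transient optical lattice. The construction does not single out hexagons as the preferred lattice.

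Stability is proved at the linear level, and slow exchange of atoms between sites is not excluded. By (c), its rate is at most $Dg^{2-o(1)}$ for $Y=2X$, for example. This is much smaller than the rate of order $Dg$ at which atoms diffuse freely across one cell.

Theorem 2 is asymptotic. We have not evaluated $\mathcal K$, and we claim no reduction of the threshold for $g\gtrsim1$ or for red detuning. The cores have radius $\varepsilon=\exp[-O(\sqrt X)]$ diffraction lengths and shift the cavity resonance by about $\varepsilon^{-2}$ linewidths. In a given apparatus, the paraxial and mean-field approximations behind (2) therefore limit how far $g$ can be reduced. The laser intensity, proportional to $s\Delta^2$, also still increases along the limit (23).

## 4. Conclusion

For small dispersive coupling, the least saturation that sustains an atomic crystal in a longitudinally pumped cavity is $\sigma^{-1}\ln(1/C\Delta)$ to leading order, in place of the linear threshold $1/(\sigma C\Delta)$. The lower bound covers all periodic stationary states and all cavity detunings. It is attained asymptotically by hexagonal lattices of atoms trapped in their own dark spots. These are linearly stable on the unit cell, and all other perturbations grow at most exponentially slowly. At large detuning, the leading-order threshold depends only on the detuning and on the temperature in units of the atomic linewidth.
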